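\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\dot{\mathcal H}}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\met}{\mathbf m}
\newcommand{\ch}{\boldsymbol\chi}
\newcommand{\Egs}{E_{GS}}
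\newcommand{\uL}{\underline L}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pfstep}[1]{\vskip.5em\noindent{\bf #1.}}

\begin{document}

\title[A shorter proof of the Yang--Mills threshold theorem]{A shorter proof of the threshold and dichotomy theorems for the energy critical hyperbolic Yang--Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that a finite energy Yang--Mills wave on $\R^{1+4}$
either scatters or bubbles off a soliton, and that topologically trivial
waves with less than twice the ground state energy scatter. We give a
shorter proof of both theorems. It starts from the same local theory and
the same criterion for energy dispersed solutions, and replaces the
blow-up analysis.

Concentration near the light cone is handled by a radial stretching, which
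deforms any nearly outgoing connection into one of small energy.
Self-similar solutions are excluded by the logarithmic convexity of the
self-dual and anti-self-dual parts of the curvature. Solitons are extracted
by one integration by parts in Uhlenbeck's gauge.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The threshold conjecture for the hyperbolic Yang--Mills equation in $4+1$
dimensions was settled by Oh and Tataru in four papers. The first three
\cite{OT1,OT2,OT3} construct the caloric gauge, control energy dispersed
solutions, and develop the large data local theory. The fourth \cite{OT4}
deduces the Bubbling, Threshold and Dichotomy Theorems by a blow-up
analysis.

This article gives a simpler proof of those three theorems, for every
compact noncommutative structure group and with no symmetry assumption.
Like \cite{OT4}, we quote results from \cite{OT1,OT2,OT3}; they are listed
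in Section~\ref{sec:review}. We do not simplify the dispersive theory
contained in them. No result proved in \cite{OT4} is used.

\subsection{The setting}

\subsubsection{Connections and energy}
Fix a compact noncommutative Lie group $\G$, realized as a group of unitary
matrices, and an $Ad$-invariant inner product on its Lie algebra $\g$. Let
$\met=\mathrm{diag}(-1,1,1,1,1)$. A connection on $\R^{1+4}$ is a
$\g$-valued $1$-form $A$. Its covariant derivative is
$\D=\rd+[A,\cdot\,]$ and its curvature is $F=dA+\frac12[A\wedge A]$. We
study the equation
\begin{equation}\label{ym}
\D^\alpha F_{\alpha\beta}=0 .
\end{equation}
For solutions, the tensor
\[
T_{\alpha\beta}=2\la F_\alpha{}^\gamma,F_{\beta\gamma}\ra
-\tfrac12\met_{\alpha\beta}\la F_{\gamma\delta},F^{\gamma\delta}\ra
\]
is divergence free. We write
$\E_{\{t\}\times U}(A)=\int_U T_{00}(t,x)\,dx$, where
$T_{00}=\sum_{\alpha<\beta}|F_{\alpha\beta}|^2$. The total energy $\E(A)$
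is conserved, and is unchanged by the scaling
$A\mapsto\lambda A(\lambda t,\lambda x)$.

\subsubsection{Data, solutions and gauge transformations}
A \emph{finite energy data set} is a pair
$(a,e)\in H^1_{loc}\times L^2$ such that the curvature $f$ of $a$ lies in
$L^2$ and the Gauss equation $\D^je_j=0$ holds. It prescribes
$(A_j,F_{0j})$ at one time. A \emph{finite energy solution} has
$(A,\rd_tA)\in C_t(H^1_{loc}\times L^2_{loc})$ and $F\in C_tL^2$, and is
locally a limit of regular solutions in this topology.

A $\G$-valued function $O$ acts by $\cG(O)A=OAO^{-1}-dO\,O^{-1}$. It is
\emph{admissible} if $dO\,O^{-1}$ has the regularity just required of $A$.
On a time slice we use gauge transformations in $H^2_{loc}$. The
\emph{temporal gauge} is defined by $A_0=0$.

\subsubsection{Topology and solitons}
A finite energy connection on $\R^4$ is \emph{topologically trivial} if it
is gauge equivalent to one in $\dot H^1\subset L^4$. This property is
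preserved by the flow, and it forces the characteristic number
$\ch(a)=-\int\la f\wedge f\ra$ to vanish \cite{OT3}. Pointwise,
$|\la f\wedge f\ra|\le|f|^2$.

A spatial connection $Q$ is \emph{harmonic} if $\D^jf_{jk}=0$, and
\emph{nontrivial} if $f\neq0$. The least energy of a nontrivial harmonic
connection on $\R^4$ is denoted by $\Egs$. For $|v|<1$, the \emph{soliton}
$L_vQ$ is the Lorentz transform of $Q$ which travels with velocity $v$.

\subsubsection{The caloric gauge}
For $a\in\dot H^1$, solve the Yang--Mills heat flow
$\rd_sA_j=\D^kF_{kj}$ with $A(0)=a$. The \emph{caloric size} of $a$ is
\[
\cQ(a)=\int_0^\infty\!\!\int_{\R^4}|F|^3\,dx\,ds ,
\]
with $\cQ(a)=\infty$ if the flow is not global. It is gauge invariant. The
connection $a$ is \emph{caloric} if $\cQ(a)<\infty$ and its flow tends to
$0$. Caloric connections form a manifold $\cC$. A \emph{caloric solution}
of \eqref{ym} is one for which $(A_x,\rd_tA_x)$ is a continuous curve in
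the $L^2$ tangent bundle $T^{L^2}\cC$ and $A_0\in\dot H^1$.

The controlling norm $S^1$ for caloric solutions is defined in \cite{OT2}.
A solution \emph{scatters} as $t\to\infty$ if, on some interval
$[t_0,\infty)$, it is gauge equivalent to a caloric solution of finite
$S^1$ norm.

\subsection{The main results}

Let $A$ be a finite energy solution on $[0,T_+)\times\R^4$. If
$T_+<\infty$, a \emph{vertex} is any point $p=(t_p,x_p)$ with $t_p=T_+$.
If $T_+=\infty$, the vertex is $p=(0,0)$.

\begin{definition}\label{def:bubble}
The solution $A$ \emph{bubbles off a soliton} at $p$ if there are times
$t_n\to T_+$, points $x_n$, scales $r_n>0$, admissible gauge
transformations $O_n$, a velocity $|v|<1$ and a nontrivial finite energy
harmonic connection $Q$ such that
\[
\frac{x_n-x_p}{t_n-t_p}\to v,\qquad \frac{r_n}{|t_n-t_p|}\to0,\qquad
\cG(O_n)\big[r_nA(t_n+r_nt,x_n+r_nx)\big]\to L_vQ .
\]
The last limit is taken in $C_tH^1_{loc}\cap C^1_tL^2_{loc}$ on
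$[-\frac12,\frac12]\times\R^4$.
\end{definition}

This convergence implies the spacetime $H^1_{loc}$ convergence stated in
\cite{OT4}. For $T_+<\infty$, the sign of $v$ is chosen so that $v$ is the
velocity of the soliton.

\begin{theorem}[Bubbling Theorem]\label{t:bubble}
Suppose that, for a vertex $p$ and some $0<\gamma<1$,
\begin{equation}\label{timelike}
\limsup_{t\to T_+}\ \E_{\{t\}\times B_{\gamma|t-t_p|}(x_p)}(A)>0 .
\end{equation}
Then $A$ bubbles off a soliton at $p$.
\end{theorem}

In the next statement $\cH^\sigma=\dot H^\sigma\times\dot H^{\sigma-1}$,
and $\sigma<1$ is close to $1$.

\begin{theorem}[Threshold Theorem]\label{t:threshold}
Every topologically trivial data set with energy below $2\Egs$ has a
caloric representative, and the corresponding caloric solution exists for
all $t\in\R$. On this class of data the following hold.
\begin{enumerate}[label=\alph*)]
\item Regular data in $T^{L^2}\cC\cap\cH^N$ produce a unique regular
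caloric solution, with $(A_x,\rd_tA_x)\in C(\R;T^{L^2}\cC\cap\cH^N)$ and
$(A_0,\rd_tA_0)\in C(\R;\cH^1\cap\cH^N)$. Locally in time, its dependence
on the data is Lipschitz in $\cH^1\cap\cH^N$.
\item The flow map extends to a map $T^{L^2}\cC\to C(\R;T^{L^2}\cC)$,
continuous for the topology of $\cH^1\cap\cH^\sigma$.
\item The dependence on the data is Lipschitz in $\cH^\sigma$, globally in
time.
\item The solution scatters:
$\|A_x\|_{S^1[\R]}+\|\nabla A_0\|_{\ell^1L^2\dot H^{1/2}}<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dichotomy Theorem]\label{t:dichotomy}
For an arbitrary finite energy data set, \eqref{ym} is locally well-posed
in the temporal gauge, and the forward maximal solution satisfies one of
the following.
\begin{enumerate}[label=\alph*)]
\item It is topologically trivial and global, and it scatters as
$t\to\infty$.
\item It bubbles off a soliton, at a finite blow-up time or at
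$t=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and comparison}

The small energy problem was solved by Krieger and Tataru \cite{KT}. The
large data strategy is due to Sterbenz and Tataru \cite{ST1,ST2}, who
developed it for wave maps. Oh and Tataru adapted it to the
Maxwell--Klein--Gordon equation \cite{OTMKG} and then to \eqref{ym}; see
also the survey \cite{OT0}. Energy inside the light cone produces a
soliton, while energy near its boundary is dispersed. We keep this outline.
The proof in \cite{OT4} is the only one known to us, and ours differs from
it in four places.

\medskip
\emph{1. Concentration near the cone.} This is the longest step of
\cite{OT4}. There, a Coulomb gauge for large connections is built on an
annulus, using anisotropic fractional Sobolev spaces, bilinear estimates
and nonlinear div-curl systems. It is glued to two other gauges, and a
second continuity argument with $L^4$-based heat flow bounds leads to the
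caloric gauge.

We instead pull the connection back by $x\mapsto|x|^{\lambda-1}x$. This
multiplies the radial energy by $\lambda$ and the tangential energy by
$\lambda^{-1}$. A connection with small tangential curvature is thus joined
to one of small energy. A single continuity argument along this path,
closed by weak compactness, finishes the step.

The two quantities that must be small, the tangential curvature and the
angular divergence of the radial curvature, were identified in \cite{OT4}.
Rescaling one direction is familiar from adiabatic limits \cite{DS}.
Continuity along a path of rescalings goes back to Uhlenbeck \cite{U1}, and
measuring dispersion by weak limits is standard in concentration
compactness \cite{Ge}.

\medskip
\emph{2. Self-similar solutions.} In \cite{OT4} one constructs a gauge in
which the connection vanishes on the boundary of a ball, extends by zero,
and applies Aronszajn's theorem. We use a differential inequality for a
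gauge invariant quantity. The method is the logarithmic convexity of Agmon
and Nirenberg \cite{AN}, which Donaldson and Kronheimer
\cite[\S4.3]{DK} applied to instantons. The first order system on which it
rests is classical; for a recent use see \cite{WY}.

\medskip
\emph{3. Compactness.} The argument of \cite{OT4} needs the spacetime good
gauge theorem of \cite{OT3}, a microlocal decomposition, and a regularity
theory in five dimensions. We use Uhlenbeck's gauge on time slices and the
usual small energy argument for Palais--Smale sequences. The limits are
four dimensional from the outset. The gluing of local gauges follows
\cite{U1}; the continuity of transition maps between Coulomb gauges at this
regularity is known, see \cite{Ta,Ri}.

\medskip
\emph{4. Selection of scales.} The monotonicity formula and the choice of a
good time by a maximal function come from \cite{ST2,OTMKG,OT4}. By
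integrating over hyperboloids we avoid the second, localized monotonicity
formula used in those papers.

\medskip
The topological argument which gives the constant $2\Egs$, and the
truncation of the data outside the cone, are those of \cite{OT4}. The
former originates in work of Lawrie and Oh \cite{LO}.

\subsection{Notation}
Norms of forms are normalized so that $|f|^2=\sum_{j<k}|f_{jk}|^2$. The
covariant exterior derivative is $d_A$, and $\iota_Y$ is contraction with
$Y$. We put
\[
C=\{|x|<t\},\qquad S_t=\{t\}\times B_t,\qquad \omega=\frac{x}{|x|},\qquad
L=\rd_t+\omega\cdot\rd_x,\qquad \uL=\rd_t-\omega\cdot\rd_x .
\]
With $P_k$ the Littlewood--Paley projections on $\R^4$, the energy
dispersion norm is
\[
\|u\|_{ED}=\sup_k2^{-2k}\|P_ku\|_{L^\infty}\lesssim\|u\|_{L^2}.
\]
We pass to subsequences without changing notation.

\subsection{Plan of the paper}
Section~\ref{sec:review} states the quoted results.
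Sections~\ref{sec:mono}--\ref{sec:self} prepare the proof of
Theorem~\ref{t:bubble}, which is given in Section~\ref{sec:bubble}.
Section~\ref{sec:null} treats nearly outgoing data, and depends only on
Section~\ref{sec:review}. Theorems~\ref{t:threshold} and~\ref{t:dichotomy}
are proved in Section~\ref{sec:proof}.

\section{The results that we quote}\label{sec:review}

Theorem numbers in \cite{OT1,OT2,OT3} are given as they are cited in
\cite{OT4}.

\subsection{Elliptic theory}

\begin{theorem}[Uhlenbeck \cite{U1,U2}]\label{t:uhl}
Let $B\subset\R^4$ be a ball of radius $r$, with unit normal $\nu$.
\begin{enumerate}[label=\alph*)]
\item If $a\in H^1(B)$ and $\|f\|_{L^2(B)}$ is below a universal constant,
then $a$ is gauge equivalent to a connection $\tilde a$ with
\[
\rd^j\tilde a_j=0,\qquad \nu^j\tilde a_j|_{\rd B}=0,\qquad
\|\nabla\tilde a\|_{L^2}+\|\tilde a\|_{L^4}\lesssim\|f\|_{L^2}.
\]
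The gauge transformation is smooth if $a$ is smooth.
\item An $H^1_{loc}$ connection which is harmonic for a smooth Riemannian
metric in dimension four is locally gauge equivalent to a smooth one.
\item If $a$ is harmonic on $B$ and $\|f\|_{L^2(B)}$ is small, then
$|f|\lesssim r^{-2}\|f\|_{L^2(B)}$ at the center of $B$.
\end{enumerate}
\end{theorem}

We need two consequences of a). Letting $r\to\infty$ and taking weak
limits, a connection on $\R^4$ of small energy has a representative with
$\|a\|_{\dot H^1}\lesssim\|f\|_{L^2}$. Also, the three dimensional version
of a) shows that a flat $H^1_{loc}$ connection on a simply connected
$3$-manifold is gauge equivalent to zero.

\begin{theorem}[{\cite{GKS}, \cite[Section 6]{OT3}}]\label{t:gs}
A nontrivial finite energy harmonic connection $Q$ on $\R^4$ satisfies
either $\E(Q)\ge2\Egs$ or $|\ch(Q)|=\E(Q)\ge\Egs$.
\end{theorem}

\subsection{The caloric gauge}

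\begin{theorem}[{\cite[Sections 5--8]{OT1}}]\label{t:caloric}\leavevmode
\begin{enumerate}[label=\alph*)]
\item The function $\cQ:\dot H^1\to[0,\infty]$ is continuous.
\item If $\cQ(a)<\infty$, then $a$ has a caloric representative, unique up
to constant conjugation. Its $\dot H^1$ norm is bounded in terms of
$\cQ(a)$ and the energy. Every data set $(a,e)$ then corresponds to an
element of $T^{L^2}\cC$.
\item If $a\in\dot H^1$ has energy at most $E<2\Egs$, then $\cQ(a)$ is
bounded by a constant depending only on $E$.
\end{enumerate}
\end{theorem}

Part a) combines two statements of \cite{OT1}. The set $\{\cQ<\infty\}$ is
open and $\cQ$ is locally Lipschitz on it. Each set $\{\cQ\le c\}$ is
closed, because the heat flow is locally well-posed and continues as long
as $\|F\|_{L^3}$ is finite.

\subsection{Caloric solutions}
The \emph{concentration scale} $r_c^\eps$ of a data set is the supremum of
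the radii $r$ such that every ball of radius $r$ carries energy at most
$\eps$.

\begin{theorem}[{\cite[Theorems 1.12 and 5.1]{OT2}}]\label{t:lwp}
Caloric data of energy at most $E$ and caloric size at most $\cQ_0$ have a
unique caloric solution, of finite $S^1$ norm, for $|t|\le r_c^{\eps_*}$.
Here $\eps_*=\eps_*(E,\cQ_0)>0$.

A caloric solution with finite $S^1$ norm on an interval $I$ continues past
the finite endpoints of $I$. It has on $I$ the regularity, stability and
$A_0$ bounds listed in a)--d) of Theorem~\ref{t:threshold}, with constants
depending on that norm. Finiteness of the norm passes to finite unions of
overlapping intervals.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.15]{OT2}}]\label{t:ED}
For each $E$ there is $\eps(E)>0$ with the following property. Let $A$ be a
caloric solution on $I$ with energy at most $E$ and initial caloric size at
most $1$. If $\sup_{t\in I}\|F(t)\|_{ED}\le\eps(E)$, then
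\[
\|A_x\|_{S^1[I]}\lesssim_E1,\qquad \sup_{t\in I}\cQ(A(t))\le\tfrac12 .
\]
\end{theorem}

The last bound appears in \cite{OT2} as $\cQ\ll1$. Applying the theorem to
the data $(a,0)$ on a short interval gives, for caloric $a$ of energy at
most $E$,
\begin{equation}\label{gap}
\cQ(a)\le1\ \text{ and }\ \|f\|_{ED}\le\tfrac12\eps(E)
\quad\Longrightarrow\quad\cQ(a)\le\tfrac12 .
\end{equation}

\subsection{The temporal gauge}

\begin{theorem}[{\cite[Theorems 1.22 and 1.23]{OT3}}]\label{t:temporal}
There is $\eps_0>0$ such that every finite energy data set has a unique
temporal gauge solution for $|t|\le r_c^{\eps_0}$. It depends continuously
on the data, in $C_t(H^1_{loc}\times L^2_{loc})$. Every finite energy
solution with the same data is equivalent to it by an admissible gauge
transformation. The same holds for data on a ball and solutions in its
domain of dependence.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.16]{OT3}, small energy case}]\label{t:extend}
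For each $\delta>0$ there is $\delta'>0$ with the following property. If a
data set has energy at most $\delta'$ in $B_{4r}\setminus B_r$, then it
agrees in $B_{2r}$ with a finite energy data set on $\R^4$ whose energy
outside $B_r$ is at most $\delta$.
\end{theorem}

\section{The monotonicity formula}\label{sec:mono}

After a translation and, if $T_+<\infty$, a time reversal, the vertex is
the origin and we are in one of two situations:
\begin{equation}\label{ends}
A\text{ is defined for }0<t\le T_0,\ \ t_\star=0;\qquad\text{or}\qquad
A\text{ is defined for }t\ge T_0,\ \ t_\star=\infty .
\end{equation}
We write $E=\E(A)$ and $\E(t)=\E_{S_t}(A)$. Condition \eqref{timelike}
becomes
\begin{equation}\label{timelike2}
\limsup_{t\to t_\star}\E_{\{t\}\times B_{\gamma t}}(A)>0 .
\end{equation}

\subsection{Energy inequalities}
We have $T(Y,Z)\ge0$ for future causal vectors $Y,Z$. Hence
\begin{equation}\label{speed}
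\E_{\{t\}\times B_r(x)}(A)\le\E_{\{t'\}\times B_{r+|t-t'|}(x)}(A).
\end{equation}
For regular solutions, $\E(t_2)-\E(t_1)$ is the integral of $T(\rd_t,L)$
over the part of $\rd C$ between the two times. In all cases $\E(t)$ is
nondecreasing and bounded, so
\begin{equation}\label{flux}
\E(t)\text{ has a limit as }t\to t_\star .
\end{equation}

Put $\rho=\sqrt{t^2-|x|^2}$ and $X=\rho^{-1}(t\rd_t+x\cdot\rd_x)$ in $C$.
Thus $X$ is the unit normal to the hyperboloids $\rho=\text{const}$. Let
$\be=\iota_XF$, and let $\bb$ be the restriction of $F$ to these
hyperboloids. We measure both in the induced Riemannian metric. Then
\[
T(X,X)=|\be|^2+|\bb|^2,\qquad \operatorname{tr}T=|\be|^2-|\bb|^2,\qquad
\nabla\rho=-X,
\]
and consequently
\begin{equation}\label{div}
\rd^\alpha(T_{\alpha\beta}X^\beta)
=\frac{\operatorname{tr}T+T(X,X)}{\rho}=\frac2\rho|\be|^2 .
\end{equation}
Next, $X=\frac12(wL+w^{-1}\uL)$ with
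$w=\big(\frac{t+|x|}{t-|x|}\big)^{1/2}\ge1$. So for future causal $Y$,
\begin{equation}\label{weights}
w^{-1}T(Y,\rd_t)\le T(Y,X)\le w\,T(Y,\rd_t),\qquad
T(Y,L)\le2w^{-1}T(Y,X).
\end{equation}
Finally, $\rd_t=\frac t\rho X-\frac{|x|}\rho n$ for a unit vector $n$
tangent to the hyperboloid, and $|T(X,n)|\le2|\be||\bb|$. Therefore
\begin{equation}\label{tight}
T(X,\rd_t)\ge\frac t\rho\,(|\bb|-|\be|)^2 .
\end{equation}

\subsection{The shifted formula}
In the next lemma $\rho,X,w,\be,\bb$ are centered at $(-1,0)$; that is, $t$
is replaced by $t+1$ in their definitions. The cone $C$ is not moved.

\begin{lemma}\label{l:mono}
Let $A$ be a solution of energy at most $E$ for $1\le t\le N$. Set
\[
\kappa=N^{1/2}\big(\E(N)-\E(1)\big),\qquad
M=\int_{S_N}T(\rd_t,X)\,dx,\qquad
W_\lambda=C\cap\{\lambda<\rho<2\lambda\}.
\]
Then
\begin{equation}\label{m1}
M+\iint_{C\cap\{1<t<N\}}\frac2\rho|\be|^2\le2(E+\kappa).
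\end{equation}
Moreover, for $2\le\lambda\le\frac12N^{1/2}$,
\begin{gather}
M\le\frac1\lambda\iint_{W_\lambda}\big(|\be|^2+|\bb|^2\big)+2\kappa,
\label{m2}\\
\frac1\lambda\iint_{W_\lambda}\frac{t+1}\rho\,(|\bb|-|\be|)^2\le E .
\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
All terms are continuous under local convergence of $F$ in $C_tL^2$, so we
may assume that $A$ is regular. On $\rd C\cap\{1\le t\le N\}$ we have
$w^2=2t+1\le3N$. By \eqref{weights}, the integral of $T(L,X)$ over this set
is at most $2\kappa$. On $S_1$ we have $w\le2$. Integrating \eqref{div}
between $S_1$ and $S_N$ gives \eqref{m1}.

For $2\le r\le N^{1/2}$, the surface $\Sigma_r=C\cap\{\rho=r\}$ lies between
$S_1$ and $S_N$, and its rim is on $\rd C$. Integrate \eqref{div} and the
conservation law for energy between $\Sigma_r$ and $S_N$. This gives
\[
M\le\int_{\Sigma_r}T(X,X)+2\kappa,\qquad \int_{\Sigma_r}T(X,\rd_t)\le E .
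\]
Average over $\lambda<r<2\lambda$ and use \eqref{tight} to obtain
\eqref{m2} and \eqref{m3}.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{c:outgoing}
If \eqref{timelike2} fails for every $\gamma<1$, then
$\int_{S_t}T(\rd_t,L)\,dx\to0$ as $t\to t_\star$.
\end{corollary}

\begin{proof}
Fix $\gamma$ and $N$, and rescale so that the time $t$ becomes $N$. By
\eqref{flux}, $\kappa\to0$ as $t\to t_\star$. Where $\gamma N\le|x|<N$, the
shifted weight obeys $w^{-2}\le1-\gamma+N^{-1}$. By \eqref{weights} and
\eqref{m1}, this region contributes at most
$4(E+\kappa)(1-\gamma+N^{-1})^{1/2}$. The rest contributes $o(1)$, since
$T(\rd_t,L)\le2T_{00}$. Now let $\gamma\to1$ and $N\to\infty$.
\end{proof}

\begin{proposition}\label{p:slice}
Assume \eqref{timelike2}. Then there are $\mu_n\to t_\star$,
$\theta_n=o(\mu_n)$ and $\gamma'<1$ such that the solutions
$A^n(t,x)=\mu_nA(\mu_nt-\theta_n,\mu_nx)$ satisfy
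\begin{equation}\label{s1}
\liminf_{n\to\infty}\E_{\{1\}\times B_{\gamma'}}(A^n)>0
\end{equation}
and, for every compact $K\subset C$,
\begin{equation}\label{s2}
\sup_{r>0}\frac1r\iint_{K\cap\{|t-1|<r\}}|\iota_XF^n|^2\,dx\,dt\to0 .
\end{equation}
Here $X$ is centered at the origin.
\end{proposition}

\begin{proof}
Take $t_n\to t_\star$ along which the energy in \eqref{timelike2} is
bounded below. By \eqref{flux} we can choose $N_n\to\infty$ so slowly that
$t_n/N_n\to t_\star$ and $N_n^{1/2}(\E(t_n)-\E(t_n/N_n))\to0$. Rescale so
that $[t_n/N_n,t_n]$ becomes $[1,N_n]$, and apply Lemma~\ref{l:mono}. Then
$\kappa\to0$. Also $M\ge c_0>0$, by \eqref{weights}, since
$w^2\le\frac{1+\gamma}{1-\gamma}$ for $|x|<\gamma N_n$.

Let $\log\Lambda_n=(\log N_n)^{1/2}$. The number of disjoint intervals
$(\lambda/\Lambda_n,\lambda\Lambda_n)$ which fit in $[2,N_n^{1/2}]$ tends
to infinity. By \eqref{m1}, one of them, with $\lambda=\lambda_n$,
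satisfies
\[
\iint_{C\cap\{\lambda_n/\Lambda_n<\rho<\lambda_n\Lambda_n\}}
\rho^{-1}|\be|^2\to0 .
\]
Move $(-1,0)$ to the origin and rescale by $\lambda_n$. The resulting
solutions $A^n$ have the stated form. The regions of integration exhaust
$C$, so $\iota_XF^n\to0$ in $L^2_{loc}(C)$.

On the image $W$ of $W_{\lambda_n}$ we have $\|\be\|_{L^2(W)}\to0$. So
\eqref{m2} and \eqref{m3} give, for each $R>1$,
\[
\|\bb\|^2_{L^2(W)}\ge c_0-o(1),\qquad
\|\bb\|^2_{L^2(W\cap\{t>R\rho\})}\le E/R+o(1).
\]
Fix $R>4E/c_0$. Then $\iint T_{00}(A^n)$ is bounded below on the compact
set $\{1\le\rho\le2,\ t\le R\rho\}$. Each slice carries energy at most $E$.
Hence there are $c>0$, $\gamma'<1$ and sets $J_n\subset[1,2R]$ of measure
at least $c$ such that $\E_{\{t\}\times B_{\gamma't}}(A^n)\ge c$ for
$t\in J_n$.

Choose compact sets $K_n$ which exhaust $C$ so slowly that
\[
h_n(t)=\int\mathbf 1_{K_n}|\iota_XF^n|^2\,dx
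\]
tends to zero in $L^1(\R)$. By the Hardy--Littlewood weak type inequality,
the maximal function of $h_n$ tends to zero along some sequence
$\tau_n\in J_n$. A last rescaling moves $\tau_n$ to $1$.
\end{proof}

\section{Compactness of almost stationary solutions}\label{sec:cpt}

\subsection{Comoving coordinates}
We treat two projections together:
\[
\pi(t,x)=x-vt\quad\text{with constant }|v|<1,\qquad\text{or}\qquad
\pi(t,x)=x/t\quad\text{on }C .
\]
In the second case put $v=x/t$. In the coordinates $(s,y)=(t,\pi(t,x))$,
the field $\rd_s=\rd_t+v\cdot\rd_x$ is time-like. For $2$-forms with no
$ds$ component, the Minkowski pairing times the volume form equals
$\la\cdot,\cdot\ra_g\,dy\,ds$, where $g^{jk}=\delta^{jk}-v^jv^k$. In
particular,
\begin{equation}\label{elliptic}
(1-|v|^2)|\beta|^2\le\la\beta,\beta\ra_g\le|\beta|^2 .
\end{equation}

The fibers of $\pi$ are orthogonal to parallel hyperplanes in the first
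case, and to the hyperboloids $\rho=\text{const}$ in the second. This
identifies the $y$-space with Euclidean space or with hyperbolic space.
The Minkowski metric becomes $-d\rho^2+h$ or $-d\rho^2+\rho^2h$, where
$\rho$ is proper time along the fibers and $h$ is the Euclidean or
hyperbolic metric. Thus $\pi^*a$ solves \eqref{ym} exactly when $a$ is
harmonic for $h$. In this section ``harmonic'' refers to $h$.

In the first case $\pi^*a=L_vQ$, where $Q$ is $a$ written in orthonormal
coordinates. Taking $v$ along the $x^1$-axis and $\Gamma=(1-|v|^2)^{-1/2}$,
\[
\E(L_vQ)=\Gamma(1+|v|^2)\sum_k\|f_{1k}\|_{L^2}^2
+\Gamma^{-1}\sum_{1<j<k}\|f_{jk}\|_{L^2}^2,
\]
where $f$ is the curvature of $Q$. If this is finite, the two sums are
equal: test $\rd^jT_{j1}(Q)=0$ against truncations of $x^1$. Hence
\begin{equation}\label{boost}
\E(L_vQ)=\Gamma\,\E(Q)\ge\E(Q).
\end{equation}

\subsection{Local compactness}
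Let $Z=I\times B$ be a bounded cylinder in the coordinates $(s,y)$, with
closure in the domain of $\pi$. We write $A=A_s\,ds+A_y$, and $f$ for the
curvature of $A_y$.

\begin{lemma}\label{l:gauge}
Let $(A,\rd_sA)\in C(\bar I;H^1(B)\times L^2(B))$, and suppose that
$\eta=\sup_s\|f(s)\|_{L^2(B)}$ is small. Then there is a gauge
transformation $O$, with $dO\in L^\infty_sL^4_y$, after which
$\rd^jA_j=0$ and
\begin{gather*}
\|\nabla A_y(s)\|_{L^2}+\|A_y(s)\|_{L^4}\lesssim\eta
\quad\text{for every }s,\\
\|A_s\|_{L^2_sL^4_y}+\|\rd_sA_y\|_{L^2(Z)}
\lesssim\|\iota_{\rd_s}F\|_{L^2(Z)} .
\end{gather*}
\end{lemma}

\begin{proof}
First let $A$ be smooth, and apply Theorem~\ref{t:uhl}\,a) on each slice.
This gauge is unique up to a constant. Indeed, if $a$ and $a'=\cG(O)a$ are
two such representatives, then $dO=Oa-a'O$. Let $\bar O$ be the mean of
$O$. The divergence and boundary conditions give
\[
\|dO\|_{L^2}^2=\int\la(O-\bar O)a-a'(O-\bar O),dO\ra
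\lesssim\eta\|dO\|_{L^2}^2 ,
\]
so $dO=0$. The linearized gauge condition is the Neumann problem for
$\rd^j\D_j$. It is invertible modulo constants, because $\|a\|_{L^4}$ is
small. The implicit function theorem therefore gives gauges which are
smooth in $s$ near any given time. By uniqueness, these differ by functions
of $s$ alone, so they glue over $\bar I$. Solving an ordinary differential
equation for one more function of $s$, we arrange that
$\int_BA_s\,dy=0$.

Now pair $F_{sj}=\rd_sA_j-\rd_jA_s-[A_j,A_s]$ with $\rd_jA_s$ on $B$. The
first term on the right contributes zero. The last is absorbed, by the
Poincar\'e--Sobolev inequality. So on each slice
\[
\|A_s\|_{L^4}+\|\nabla A_s\|_{L^2}\lesssim\|\iota_{\rd_s}F\|_{L^2},
\]
and the same identity then bounds $\rd_sA_y$.

For general $A$, apply this to smooth approximations. The identity
$dO=OA-(\cG(O)A)O$ bounds $dO$ in $L^\infty_sL^4_y$. Along a subsequence,
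both $O$ and the transformed $A_y$ converge in $C_sL^2_y$, and the bounds
survive in the limit.
\end{proof}

\begin{proposition}\label{p:compact}
There is $\eps_1>0$, depending only on $\sup_Z|v|<1$, with the following
property. Let $A^n$ be finite energy solutions near $\bar Z$. Suppose that
each has energy at most $\eps_1$ on every slice of $Z$, and that
$\iota_{\rd_s}F^n\to0$ in $L^2(Z)$. Then there is a harmonic connection
$a\in H^1(B)$ such that, along a subsequence and in the gauges of
Lemma~\ref{l:gauge},
\[
A^n_y(s)\rightharpoonup a\ \text{ in }H^1(B)\text{ for every }s,\qquad
A^n_y\to a\ \text{ in }L^2_{loc}(I;H^1_{loc}(B)).
\]
In particular $T_{00}(A^n)\to T_{00}(\pi^*a)$ in $L^1_{loc}(Z)$.
\end{proposition}

\begin{proof}
The equation reads
\begin{equation}\label{weak}
\iint\la F^n,d_{A^n}\phi\ra_\met\,dx\,dt=0
\end{equation}
for compactly supported $1$-forms $\phi\in H^1(Z)$. This class is preserved
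by the gauge transformations of Lemma~\ref{l:gauge}. In the new gauges
$A^n_s\to0$ in $L^2L^4$ and $\rd_sA_y^n\to0$ in $L^2$, while $A^n_y$ is
bounded in $L^\infty H^1$. So $A^n_y$ converges in $C_sL^2_y$ to a limit
$a(y)$, and converges weakly in $H^1$ on each slice. Let $f$ be the
curvature of $a$. Then $F^n\rightharpoonup\pi^*f$ in $L^2$. Passing to the
limit in \eqref{weak} for smooth $\phi$ shows that $a$ is harmonic.

Put $u=A_y^n-a$, and take $\phi=\zeta^2u$ with $\zeta\in C_c^\infty(Z)$.
The $ds$ components of both $F^n$ and $d_{A^n}\phi$ tend to zero in $L^2$.
Also $[a\wedge u]\to0$ in $L^2$, as one sees by approximating $a$ in $L^4$
by bounded functions. Up to errors which tend to zero in $L^2$, the
spatial components of $F^n$ and $d_{A^n}\phi$ are therefore
\[
f+du+\tfrac12[u\wedge u]\qquad\text{and}\qquad\zeta^2(du+[u\wedge u]),
\]
where $d$ acts in $y$. The second expression tends weakly to zero in $L^2$,
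so its pairing with $f$ is $o(1)$. Thus \eqref{weak} gives
\[
\iint\zeta^2\big\la du+\tfrac12[u\wedge u],\,du+[u\wedge u]\big\ra_g
\,dy\,ds\to0 .
\]
Using $\rd^ju_j=0$, then \eqref{elliptic}, and then the Sobolev inequality,
we get
\[
\|\nabla_y(\zeta u)\|_{L^2}\le\|\zeta\,du\|_{L^2}+o(1)
\lesssim\big\|\zeta|u|^2\big\|_{L^2}+o(1)
\lesssim\eps_1^{1/2}\|\nabla_y(\zeta u)\|_{L^2}+o(1).
\]
The constants depend only on $\sup_Z|v|$. For small $\eps_1$ we conclude
that $\nabla_y(\zeta u)\to0$ in $L^2$.
\end{proof}

\subsection{Gluing the local limits}

\begin{lemma}\label{l:glue}
Let $U$ be $\R^4$ or its unit ball, with a locally finite cover by balls
$B^i$. Let $a^n\in H^1_{loc}(U)$. Suppose that on each $B^i$ the
representatives $a^n_i=\cG(O_i^n)a^n$ are divergence free and converge
weakly in $H^1$ to a harmonic connection $a_i$.
\begin{enumerate}[label=\alph*)]
\item There are a smooth harmonic connection $Q$ on $U$ and gauge
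transformations $h_i$ with $\cG(h_i)a_i=Q$ on $B^i$.
\item Suppose that $U=\R^4$ and that $a_i^n\to a_i$ in $H^1_{loc}(B^i)$ for
all $i$. Then, along a subsequence, there are gauge transformations $O^n$
on $\R^4$ with $\cG(O^n)a^n\to Q$ in $H^1_{loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition maps $g^n_{ij}=O^n_i(O_j^n)^{-1}$ satisfy
\begin{equation}\label{transition}
dg^n_{ij}=g^n_{ij}a^n_j-a_i^ng^n_{ij}.
\end{equation}
They are bounded in $H^2$. Along a subsequence they converge, weakly and
almost everywhere, to a cocycle $g_{ij}$ which intertwines the $a_i$. By
Theorem~\ref{t:uhl}\,b), each $a_i$ is locally gauge equivalent to a smooth
connection. Transition maps between smooth connections are smooth, again by
\eqref{transition}. So the limit is a smooth connection on a smooth bundle
over $U$, and this bundle is trivial because $U$ is contractible. This
proves a), with $h_ig_{ij}h_j^{-1}=\mathrm{Id}$.

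In b), identity \eqref{transition} and dominated convergence give
$g^n_{ij}\to g_{ij}$ in $H^2_{loc}$. Take the divergence of
\eqref{transition}. Since $a^n_i$ and $a^n_j$ are divergence free,
$\Delta(g^n_{ij}-g_{ij})$ is a sum of products of two functions, one
bounded in $H^1_{loc}$ and one tending to zero there. Hardy's inequality
gives
\[
\sup_y\int|y-z|^{-2}|u_1(z)||u_2(z)|\,dz
\lesssim\|\nabla u_1\|_{L^2}\|\nabla u_2\|_{L^2}.
\]
Green's formula with a cutoff now shows that $g^n_{ij}\to g_{ij}$ locally
uniformly.

Let $\zeta_i$ be a partition of unity subordinate to the cover. Let $\Pi$
be the nearest point projection onto $\G$ from a neighborhood of $\G$ in
the space of matrices. It commutes with multiplication by elements of $\G$.
Define $O^n=\Pi(\sum_i\zeta_ih_iO_i^n)$. On $B^j$,
\[
O^n(h_jO^n_j)^{-1}=\Pi\Big(\sum_i\zeta_ih_ig^n_{ij}h_j^{-1}\Big)
\to\mathrm{Id}\qquad\text{locally in }L^\infty\cap H^2 .
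\]
So $O^n$ is well defined on balls $B_{R_n}$ with $R_n\to\infty$, and
$\cG(O^n)a^n\to Q$ in $H^1_{loc}$. To define $O^n$ on all of $\R^4$,
compose it with a diffeomorphism $\R^4\to B_{R_n}$ which is the identity on
$B_{R_n/2}$.
\end{proof}

\section{Self-similar solutions of finite energy are flat}\label{sec:self}

\begin{theorem}\label{t:self}
Let $\pi(t,x)=x/t$, and let $Q$ be a smooth harmonic connection on
hyperbolic $4$-space. If $\pi^*Q$ has finite energy on $S_1$, then $Q$ is
flat.
\end{theorem}

\begin{proof}
Let $f$ be the curvature of $Q$.

\pfstep{Step 1: Decay of the curvature}
The solution $\pi^*Q$ has $\be=0$, so $T(X,\rd_t)=t|f|^2$ on $\{\rho=1\}$.
The surface $\{\rho=1,\ t\le R\}$ and a disc in $S_R$ together bound a
compact region. Conservation of energy and self-similarity therefore give
\[
\int_{\{\rho=1\}}t\,|f|^2\le\E_{S_1}(\pi^*Q)<\infty .
\]
In the Poincar\'e ball $\{|z|<1\}$ we have $t=(1+|z|^2)/(1-|z|^2)$. In four
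dimensions both the equation and the energy are conformally invariant. So
$Q$ is harmonic for the Euclidean metric on this ball, and
\begin{equation}\label{weighted}
\int_{|z|<1}\frac{|f|^2}{1-|z|}\,dz<\infty .
\end{equation}
The ball of radius $\frac12(1-|z|)$ about $z$ has energy $O(1-|z|)$.
Theorem~\ref{t:uhl}\,c) then yields
\begin{equation}\label{pointwise}
|f(z)|\lesssim(1-|z|)^{-3/2}.
\end{equation}

\pfstep{Step 2: Convexity}
Write $z=e^{-\tau}\Theta$, and pass conformally to the cylinder
$(0,\infty)\times\Sp^3$. In the gauge $Q_\tau=0$, the connection is a path
$Q(\tau)$ of connections on $\Sp^3$. Let $\dot Q=\rd_\tau Q$, and let
$\beta$ be the Hodge dual on $\Sp^3$ of the curvature of $Q(\tau)$. The
operator $K=\star d_{Q(\tau)}$ is symmetric on $\g$-valued $1$-forms on
$\Sp^3$. The Bianchi identity and the Yang--Mills equation give
$\rd_\tau\beta=K\dot Q$ and $\rd_\tau\dot Q=K\beta$.

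Fix a sign, and put $\psi=\dot Q\pm\beta$ and
$m(\tau)=\|\psi(\tau)\|^2_{L^2(\Sp^3)}$. Then $\rd_\tau\psi=\pm K\psi$, so
\[
m'=\pm2(K\psi,\psi),\qquad
m''=4\|K\psi\|^2\pm2\big(\star[\dot Q\wedge\psi],\psi\big).
\]
Suppose that $m(\tau_0)>0$, and let $(\tau_1,\tau_0]$ be the largest
interval ending at $\tau_0$ on which $m>0$. On this interval the
Cauchy--Schwarz inequality and \eqref{pointwise} give
\[
(\log m)''\ge-c\|\dot Q(\tau)\|_{L^\infty}\ge-c'\tau^{-3/2}.
\]
By Taylor's formula at $\tau_0$,
\[
\log m(\tau)\ge\log m(\tau_0)-\tau_0|(\log m)'(\tau_0)|
-c'\int_0^{\tau_0}\sigma\cdot\sigma^{-3/2}\,d\sigma .
\]
The right side is finite and does not depend on $\tau$. Hence $\tau_1=0$,
and $m$ is bounded below on $(0,\tau_0]$. But \eqref{weighted} implies
$\int_0^{\tau_0}m\,d\tau/\tau<\infty$, a contradiction. So $\psi=0$ for
both signs, and $f=0$.
\end{proof}

\section{Proof of the Bubbling Theorem}\label{sec:bubble}

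By Theorem~\ref{t:temporal} we may assume that $A$ is in the temporal
gauge. Normalize as in \eqref{ends}, and let $A^n$ be given by
Proposition~\ref{p:slice}. Along a subsequence, the measures
$T_{00}(A^n)(1,x)\,dx$ converge weakly on $B_1$ to a finite measure $\nu$.

\pfstep{Step 1: The measure $\nu$ has an atom}
Suppose it has none, and take $\pi=x/t$. By \eqref{speed}, each point of
$S_1$ is the center of a cylinder in the coordinates $(s,y)$ on whose
slices $A^n$ has arbitrarily small energy for large $n$. The field $\rd_s$
is a multiple of $X$, so by \eqref{s2} Proposition~\ref{p:compact} applies
on such cylinders.

Choose countably many of them whose central slices form a locally finite
cover of $S_1$, and take a diagonal subsequence. Lemma~\ref{l:glue}\,a),
applied at $t=1$, gives a smooth harmonic connection $Q$ on hyperbolic
space. Moreover,
\[
T_{00}(A^n)\to T_{00}(\pi^*Q)\qquad
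\text{in $L^1_{loc}$ of a neighborhood of }S_1 .
\]
Every slice of $A^n$ has energy at most $E$, and $\pi^*Q$ is self-similar.
It follows that $\E_{S_1}(\pi^*Q)\le E$. By Theorem~\ref{t:self}, $Q$ is
flat. So $T_{00}(A^n)\to0$ in $L^1$ near $\{1\}\times\bar B_{\gamma'}$. In
view of \eqref{speed}, this contradicts \eqref{s1}.

\pfstep{Step 2: Rescaling at the atom}
Let $v\in B_1$ be an atom. Fix $0<\eps<\nu(\{v\})$, smaller than $\eps_0$
and than the constant $\eps_1$ for the speed $|v|$. Choose $\theta>0$ with
$\bar B_{2\theta}(v)\subset B_1$ and
$\nu(\bar B_{2\theta}(v)\setminus\{v\})<\eps$. Let $r_n$ be the least
radius for which some ball $B_{r_n}(x_n)$, with $x_n\in\bar B_\theta(v)$,
carries energy $\eps$ at time $1$. Then $r_n\to0$. Also $x_n\to v$, since
any other limit point would be an atom of mass at least $\eps$.

Set $\tilde A^n(t,x)=r_nA^n(1+r_nt,x_n+r_nx)$. At $t=0$, this solution has
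energy $\eps$ in $B_1$, and energy at most $\eps$ in every unit ball with
center in $B_{\theta/(2r_n)}$. Now take $\pi=x-vt$. On the shrinking region
under consideration, $X$ tends uniformly to a multiple of
$\rd_s=\rd_t+v\cdot\rd_x$. So \eqref{s2} with $r=r_n$, together with the
energy bound, gives
\[
\iota_{\rd_s}\tilde F^n\to0\qquad\text{in }L^2_{loc}([-1,1]\times\R^4).
\]

\pfstep{Step 3: Convergence on one slice}
Take a locally finite cover of $\R^4$ by balls $B^i$ of radius $\frac12$.
Each cylinder $(-\frac14,\frac14)\times B^i$ in the coordinates $(s,y)$
lies in the domain of dependence of a unit ball at time $0$. Hence
Proposition~\ref{p:compact} applies on all of them.

Along a diagonal subsequence, convergence in $L^2_s$ becomes convergence at
almost every time. So we can fix $|t'|<\frac14$ at which all the local
Coulomb representatives converge in $H^1_{loc}(B^i)$ and
$\iota_{\rd_s}\tilde F^n(t')\to0$ in $L^2_{loc}$. By
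Lemma~\ref{l:glue}\,b), after gauge transformations $O^n(x)$ the spatial
connections at time $t'$ converge in $H^1_{loc}$ to that of a smooth
solution $L_vQ$. The electric fields converge in $L^2_{loc}$ as well,
because $F_{0j}=F_{sj}-v^kF_{kj}$.

By \eqref{speed}, $\tilde A^n(t')$ has energy at least $\eps$ in $B_2$, so
$Q$ is nontrivial. Also $\E(L_vQ)\le E$, so $Q$ has finite energy by
\eqref{boost}.

\pfstep{Step 4: Convergence in spacetime}
The solutions $\cG(O^n)\tilde A^n$ are still in the temporal gauge. On any
fixed ball, and for large $n$, their data at time $t'$ satisfy
$r_c^{\eps_0}\ge\frac34$, by \eqref{speed}. By Theorem~\ref{t:temporal},
they converge in $C_tH^1_{loc}\cap C^1_tL^2_{loc}$ for $|t-t'|\le\frac12$.
The limit is the temporal gauge form of $L_vQ$. One further smooth gauge
transformation turns it into $L_vQ$ itself.

Finally, translate by $(t',vt')$, which leaves $L_vQ$ unchanged. In the
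variables of \eqref{ends}, the bubble has center $\mu_n(1+o(1),v+o(1))$ and
scale $\mu_nr_n$. These satisfy the conditions of
Definition~\ref{def:bubble}. \qed

\section{Nearly outgoing data are dispersed}\label{sec:null}

For a data set $(a,e)$, expanding the squares shows that
\begin{equation}\label{defN}
\cN(a,e):=\int_{\R^4}T(\rd_t,L)\,dx
=\|f+\omega\wedge e\|_{L^2}^2+\|\omega\cdot e\|_{L^2}^2 .
\end{equation}
This gauge invariant quantity measures how far the data are from being
purely outgoing.

\begin{theorem}\label{t:null}
Given $E,\eps>0$, there is $\delta>0$ with the following property. If
$(a,e)$ has energy at most $E$ and $\cN(a,e)\le\delta^2$, then $a$ is
topologically trivial and $\cQ(a)\le\frac12$. Moreover, in the caloric
gauge,
\[
\|f\|_{ED}+\|e\|_{ED}\le\eps .
\]
\end{theorem}

We first express the hypothesis in terms of $a$ alone. The radial and
tangential parts of $f$ have sizes $|\iota_\omega f|$ and
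$|\omega\wedge f|$, and $|f|^2=|\iota_\omega f|^2+|\omega\wedge f|^2$. Let
$\bd(a)$ be the least number such that
\begin{equation}\label{defd}
\|\omega\wedge f\|_{L^2}\le\bd(a),\qquad
\Big|\int\la\iota_\omega f,\D\phi\ra\,dx\Big|\le\bd(a)\|\D\phi\|_{L^2}
\end{equation}
for all compactly supported $\g$-valued $\phi\in H^1$. By density, it is
enough to take $\phi$ supported away from the origin. The number $\bd(a)$
is invariant under gauge transformations and dilations.

By \eqref{defN}, both $\|\omega\wedge f\|_{L^2}$ and
$\|e+\iota_\omega f\|_{L^2}$ are at most $\cN^{1/2}$. The Gauss equation
says that $e$ is orthogonal to every $\D\phi$. Hence
\begin{equation}\label{dN}
\bd(a)\le\cN(a,e)^{1/2},\qquad
\|e+\iota_\omega f\|_{L^2}\le\cN(a,e)^{1/2}.
\end{equation}

\begin{lemma}[Dispersion in a bounded gauge]\label{l:disp}
If $a_n$ is bounded in $\dot H^1$ and $\bd(a_n)\to0$, then
$\|f_n\|_{ED}+\|\iota_\omega f_n\|_{ED}\to0$.
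\end{lemma}

\begin{proof}
Suppose not. After translations and dilations,
\begin{equation}\label{nonzero}
|P_0f_n(0)|+|P_0(\iota_{\omega_n}f_n)(0)|\ge c>0,
\end{equation}
where $\omega_n=(x-z_n)/|x-z_n|$ now replaces $\omega$ in \eqref{defd}.
Along a subsequence, $\omega_n\to dr$ almost everywhere. Here $r$ is either
the distance to a point or a linear function with unit gradient. Also
$a_n\to a$ weakly in $\dot H^1$ and strongly in $L^2_{loc}$. So
$f_n\rightharpoonup f$ and
$\iota_{\omega_n}f_n\rightharpoonup b:=\iota_{\nabla r}f$ in $L^2$. Passing
to the limit in \eqref{defd} for smooth $\phi$, we find
\[
f=dr\wedge b,\qquad \D^jb_j=0 .
\]
The Bianchi identity gives $dr\wedge d_ab=0$.

The form $b$ is tangential to the level sets $\Sigma$ of $r$, so these
equations involve only derivatives along $\Sigma$. Test them against
products of a function of $r$ with members of a countable dense family of
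test forms on $\Sigma$. By Fubini's theorem, the following holds on almost
every $\Sigma$. The restriction of $a$ is a flat $H^1_{loc}$ connection,
and $b\in L^2(\Sigma)$ is covariantly closed and coclosed.

Since $\Sigma$ is simply connected, we may gauge the restriction of $a$ to
zero. Then $b$ is an $L^2$ harmonic $1$-form on $\Sp^3$ or on $\R^3$, and
so it vanishes. Thus $f=b=0$, which contradicts \eqref{nonzero}.
\end{proof}

\begin{lemma}[Radial stretching]\label{l:stretch}
Let $\Phi_\lambda(x)=|x|^{\lambda-1}x$ for $\lambda>0$. Pullback of
$1$-forms by $\Phi_\lambda$ preserves $H^1_{loc}(\R^4)$ and gauge
equivalence. It acts boundedly on $\dot H^1$, and strongly continuously in
$\lambda$. If $a$ has finite energy and $0<\lambda\le1$, then
$a^\lambda=\Phi_\lambda^*a$ satisfies
\begin{equation}\label{stretch}
\|f^\lambda\|_{L^2}^2
=\lambda\|\iota_\omega f\|_{L^2}^2+\lambda^{-1}\|\omega\wedge f\|_{L^2}^2,
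\qquad \bd(a^\lambda)\le\lambda^{-1/2}\bd(a).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=e^\tau\Theta$, and give $\R\times\Sp^3$ its product metric. Then
$\Phi_\lambda$ is the map $(\tau,\Theta)\mapsto(\lambda\tau,\Theta)$. For a
$\g$-valued function $\phi$, put $\psi=e^\tau\phi$. Since
$\int\la\D_\tau\psi,\psi\ra=0$,
\begin{equation}\label{cylinder}
\|\D\phi\|^2_{L^2(\R^4)}
=\iint|\D_\tau\psi|^2+|\D_\Theta\psi|^2+|\psi|^2\,d\tau\,d\Theta .
\end{equation}
Apply this with the zero connection to the Cartesian components of a
$1$-form. We see that $\dot H^1$ $1$-forms on $\R^4$ are exactly the $H^1$
$1$-forms on the cylinder. Likewise, $H^1_{loc}(\R^4)$ corresponds to $H^1$
on all half cylinders $\{\tau<\tau_0\}$. The mapping properties follow.
Gauge equivalence is preserved because $dO\,O^{-1}$ pulls back as a
$1$-form.

The $L^2$ norm of a $2$-form is conformally invariant, and
\[
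f^\lambda_{\tau\Theta}(\tau)=\lambda f_{\tau\Theta}(\lambda\tau),\qquad
f^\lambda_{\Theta\Theta}(\tau)=f_{\Theta\Theta}(\lambda\tau).
\]
This gives the energy identity, and the first condition in \eqref{defd} for
$a^\lambda$.

The integral in the second condition equals
$\iint\la f_{\tau\Theta},\D_\Theta\psi\ra\,d\tau\,d\Theta$. Its value for
$a^\lambda$ and $\psi$ is the same as its value for $a$ and
$\tilde\psi(\tau)=\psi(\tau/\lambda)$. With $\D^\lambda$ the covariant
derivative of $a^\lambda$, the right side of \eqref{cylinder} for $a$ and
$\tilde\psi$ is
\[
\lambda^{-1}\|\D^\lambda_\tau\psi\|^2
+\lambda\big(\|\D^\lambda_\Theta\psi\|^2+\|\psi\|^2\big)
\le\lambda^{-1}\|\D^\lambda\phi\|^2_{L^2(\R^4)} .
\]
This proves the bound for $\bd(a^\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:null}]
Let $\delta<1$. By \eqref{dN} and \eqref{stretch}, for
$\delta\le\lambda\le1$ we have
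\[
\bd(a^\lambda)\le\delta^{1/2},\qquad\|f^\lambda\|^2_{L^2}\le E+1,
\qquad\text{and}\qquad\|f^\delta\|^2_{L^2}\le(E+1)\delta .
\]
If $\delta$ is small, Theorem~\ref{t:uhl} gives a gauge in which
$\|a^\delta\|^2_{\dot H^1}\lesssim(E+1)\delta$. Pulling back by
$\Phi_{1/\delta}$, we obtain a gauge in which $a\in\dot H^1$. So $a$ is
topologically trivial.

In this gauge $\lambda\mapsto a^\lambda$ is a continuous path in
$\dot H^1$. By Theorem~\ref{t:caloric}\,a), $\cQ(a^\lambda)$ is continuous
in $\lambda$. Since $\cQ(0)=0$, we also have $\cQ(a^\delta)\le\frac12$ for
small $\delta$.

Suppose that $\cQ(a^\lambda)\le1$ for some $\lambda\in[\delta,1]$. By
Theorem~\ref{t:caloric}\,b), the caloric representative of $a^\lambda$ is
bounded in $\dot H^1$ by a constant depending only on $E$. It still has
$\bd\le\delta^{1/2}$. By Lemma~\ref{l:disp}, its curvature has $ED$ norm at
most $\frac12\eps(E+1)$, provided that $\delta$ is small in terms of $E$.
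Then \eqref{gap} gives $\cQ(a^\lambda)\le\frac12$.

So $\cQ(a^\lambda)$ never takes a value in $(\frac12,1]$, and by continuity
$\cQ(a)\le\frac12$. Apply Lemma~\ref{l:disp} once more, to the caloric
representative of $a$. It shows that $f$ and $\iota_\omega f$ are as small
as we wish in $ED$. By \eqref{dN}, the same is true of $e$.
\end{proof}

\section{Proof of the Dichotomy and Threshold Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
Local well-posedness is Theorem~\ref{t:temporal}. Let $A$ be the forward
maximal solution, of energy $E$, and suppose that it does not bubble off a
soliton. By Theorem~\ref{t:bubble}, \eqref{timelike} fails for every vertex
and every $\gamma<1$.

Let $\delta<1$ be given by Theorem~\ref{t:null} for the energy $E+1$ and
the dispersion $\eps(E+1)$. Together, Theorems~\ref{t:null} and~\ref{t:ED}
give the following statement.
\begin{quote}
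$(*)$ A data set of energy at most $E+1$ with $\cN\le\delta^2$ has a
caloric representative. Its caloric solution has finite $S^1$ norm on any
interval of existence, containing the initial time, on which $\cN$ remains
at most $\delta^2$.
\end{quote}

\pfstep{The global case}
Suppose that $T_+=\infty$. Choose $R$ so that the energy outside $B_R$ at
time $0$ is at most $\delta^2/4$. By \eqref{speed} and conservation of
energy, the same holds outside $B_{R+t}$ at every time $t\ge0$. Apply
Corollary~\ref{c:outgoing} to the cone with tip $(-R,0)$; the failure of
\eqref{timelike} for all $\gamma$ is unaffected by this shift. Since
$T(\rd_t,L)\le2T_{00}$, we find $t_0$ such that $\cN\le\delta^2$ for all
$t\ge t_0$.

By $(*)$, the data at $t_0$ have a caloric representative, so $A$ is
topologically trivial. The caloric solution is gauge equivalent to $A$, by
Theorem~\ref{t:temporal}. So it has finite $S^1$ norm on its forward
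interval of existence. By Theorem~\ref{t:lwp} this interval is
$[t_0,\infty)$, and $A$ scatters.

\pfstep{The finite time case}
Suppose that $T_+<\infty$. We claim that the energy in some backward cone
with tip at time $T_+$ does not tend to zero. Otherwise, each point $x$
would be the center of a ball, slightly larger than a slice of its cone,
with energy below $\eps_0$. By \eqref{speed}, a fixed neighborhood of $x$
would then have energy below $\eps_0$ at all times near $T_+$. The same
holds for the exterior of a large ball. By compactness, $r_c^{\eps_0}$
would stay bounded below, and the solution would continue past $T_+$.

Normalize such a cone as in \eqref{ends}, so that
\begin{equation}\label{conc}
\E(0+):=\lim_{t\to0}\E(t)>0 .
\end{equation}
For $t<t_1$, \eqref{speed} gives
$\E_{\{t\}\times B_{4t}}(A)\le\E_{\{t_1\}\times B_{t_1+3t}}(A)$. Letting
$t\to0$ and then $t_1\to0$ shows that the energy in $B_{4t}\setminus B_t$
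at time $t$ tends to zero. So by Theorem~\ref{t:extend} and
Corollary~\ref{c:outgoing}, we can choose $t_0$ small and modify the data
at time $t_0$ outside $B_{2t_0}$ so that:
\begin{itemize}
\item the new data have energy at most $\delta^2/8$ outside $B_{t_0}$;
\item $\E(t_0)-\E(0+)\le\delta^2/8$;
\item $\int_{S_t}T(\rd_t,L)\,dx\le\delta^2/2$ for $A$, whenever
$0<t\le t_0$.
\end{itemize}
The new data have $\cN\le\delta^2$. Let $\tilde A$ be their caloric
solution, and let $J$ be the part of its maximal interval which lies in
$(0,t_0]$.

For $t\in J$, Theorem~\ref{t:temporal} shows that $\tilde A$ is gauge
equivalent to $A$ on $S_t$. By conservation of energy, $\tilde A$ has
energy at most $\delta^2/4$ outside $S_t$. Hence $\cN\le\delta^2$ on $J$.
By $(*)$ and Theorem~\ref{t:lwp}, $\tilde A$ continues past the lower
endpoint of $J$. So $J=(0,t_0]$, and the curvature of $\tilde A$ is
continuous in $L^2$ up to $t=0$. Then $\E(t)=\E_{S_t}(\tilde A)\to0$, which
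contradicts \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Let $A$ be topologically trivial, with energy $E<2\Egs$. Suppose that it
bubbles off a soliton $L_vQ$. Let $f^n$ be the spatial curvatures at time
$0$ of the rescaled solutions $A^n$ in Definition~\ref{def:bubble}. They
satisfy $\int\la f^n\wedge f^n\ra=0$. So for every $R$,
\[
E\ge\E_{\{0\}\times B_R}(A^n)+\Big|\int_{|x|>R}\la f^n\wedge f^n\ra\Big|
=\E_{\{0\}\times B_R}(A^n)+\Big|\int_{|x|<R}\la f^n\wedge f^n\ra\Big| .
\]
A time slice of $L_vQ$ is the pullback of $Q$ by an orientation preserving
linear map, so it has the same characteristic number as $Q$. Let
$n\to\infty$ and then $R\to\infty$. By \eqref{boost} and
Theorem~\ref{t:gs},
\[
E\ge\E(Q)+|\ch(Q)|\ge2\Egs ,
\]
a contradiction. By Theorem~\ref{t:dichotomy}, the temporal gauge solution
is therefore global and scatters in both time directions.

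By Theorem~\ref{t:caloric}\,c), its caloric size is bounded uniformly in
time. On compact time intervals its concentration scales are bounded below,
since $F\in C_tL^2$. Iterating Theorem~\ref{t:lwp}, we see that the caloric
solution is global, with finite $S^1$ norm on compact intervals. The
caloric gauge is unique up to constant conjugation, so scattering gives a
finite $S^1$ norm near $t=\pm\infty$ as well. Thus
$\|A_x\|_{S^1[\R]}<\infty$. Statements a)--d) now follow from the second
part of Theorem~\ref{t:lwp}.
\end{proof}

\begin{remark}
The two alternatives of Theorem~\ref{t:dichotomy} exclude each other. The
$S^1$ norm controls the scale invariant norms of $A_x$ in
$L^\infty\dot H^1$ and $L^5_{t,x}$. For a scattering solution, the rescaled
caloric connections in Definition~\ref{def:bubble} would therefore tend
weakly to zero in $\dot H^1$ on almost every slice, along a subsequence.
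The gauge transformations on such a slice would be bounded in $H^2_{loc}$,
by \eqref{transition}. Hence $Q$ would be flat.
\end{remark}

\end{document}
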